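\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ex}{ex}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\CD}{\mathcal{CD}}

\title{Clique decompositions in higher uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Erd\H{o}s, Goodman, and P\'osa, \(\lfloor n^2/4\rfloor\) edges and triangles suffice to decompose any \(n\)-vertex graph. Erd\H{o}s and Sauer conjectured that, in the same way, \(\ex(n,K_{r+1}^r)\) edges and copies of \(K_{r+1}^r\) suffice to decompose any \(n\)-vertex \(r\)-graph. For every \(r\ge3\), we prove this up to an additive \(O(n^{r-1})\), and we prove it exactly unless the number of edges is within \(O(n^{r-1})\) of the Tur\'an number. The same holds with any \(K_s^r\), \(s>r\), in place of \(K_{r+1}^r\). For an arbitrary \(r\)-graph \(F\), we show that the corresponding maximum is \((\max\{\pi(F),1/e(F)\}+o(1))\binom nr\).

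We also decide when the recent theorem of Zhang on \(t\)-clique covers of large graphs extends to \(t\)-clique decompositions. For \(t=3\) the Tur\'an graph remains the unique extremal graph. For every \(t\ge4\) it is not even asymptotically extremal, and for large \(t\) the true maximum is \(\exp(-(1+o(1))\sqrt{2t\log t})\binom nt\).
\end{abstract}

\section{Introduction}

An \emph{\(r\)-graph} is an \(r\)-uniform hypergraph, and \(K_s^r\) is the complete \(r\)-graph on \(s\) vertices. Let \(F\) be an \(r\)-graph with at least two edges and no isolated vertices. An \emph{\(F\)-decomposition} of an \(r\)-graph \(H\) is a partition of \(E(H)\) into single edges and copies of \(F\). Write \(\phi_F(H)\) for the least number of parts in such a partition, and \(\phi_F(n)\) for the maximum of \(\phi_F(H)\) over all \(H\) of order \(n\). The \emph{Tur\'an number} \(\ex(n,F)\) is the largest number of edges in an \(F\)-free \(r\)-graph of order \(n\), and \(\pi(F)=\lim_n \ex(n,F)/\binom nr\) is the \emph{Tur\'an density}.

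An \(F\)-free \(r\)-graph can only be split into single edges, so \(\phi_F(n)\ge\ex(n,F)\). For complete graphs this bound is attained.

\begin{theorem}[Erd\H{o}s, Goodman, and P\'osa~\cite{EGP} for \(s=3\); Bollob\'as~\cite{Bollobas}]\label{thm:EGP}
For all \(n\ge s\ge3\), we have \(\phi_{K_s}(n)=\ex(n,K_s)\).
\end{theorem}

We ask what becomes of this theorem when the objects to be partitioned have more than two vertices. For hypergraphs, the expected answer is the following; see \cite{Erdos} and \cite[Problem 719]{Bloom}.

\begin{conjecture}[Erd\H{o}s and Sauer]\label{conj:ES}
For all \(n>r\ge3\), we have \(\phi_{K_{r+1}^r}(n)=\ex(n,K_{r+1}^r)\).
\end{conjecture}

Lehel~\cite{Lehel} proved the version in which the parts may overlap. The density \(\pi(K_s^r)\) is unknown for every \(s>r\ge3\), so a stability argument has no extremal structure to start from. Our first result needs none.

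\begin{theorem}\label{thm:ES}
For all \(s>r\ge3\), there is \(C=C(r,s)\) such that every \(n\)-vertex \(r\)-graph \(H\) satisfies
\[
 \phi_{K_s^r}(H)\le\ex(n,K_s^r)+Cn^{r-1}.
\]
Moreover, \(\phi_{K_s^r}(H)<\ex(n,K_s^r)\) unless \(e(H)\ge\ex(n,K_s^r)\) and \(H\) can be made \(K_s^r\)-free by deleting at most \(Cn^{r-1}\) edges.
\end{theorem}

This falls short of the full conjecture. It leaves open only certain \(r\)-graphs whose number of edges exceeds the Tur\'an number by at most \(Cn^{r-1}\).

With the weaker error \(o(n^r)\), every \(F\) can be treated. Pikhurko and Sousa~\cite{PS} found the asymptotics of \(\phi_F(n)\) for all graphs \(F\). For \(r\ge3\), the results we know of concern \(r\)-graphs with two edges and matchings \cite{Sousa,HLL}.

\begin{theorem}\label{thm:allF}
For every \(r\)-graph \(F\) with at least two edges and no isolated vertices,
\[
 \phi_F(n)=\left(\max\left\{\pi(F),\frac1{e(F)}\right\}+o(1)\right)\binom nr.
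\]
\end{theorem}

A second way to raise the uniformity stays within graphs. Let \(\CD_t(G)\), respectively \(\CC_t(G)\), be the least size of a family of cliques of \(G\) such that each \(t\)-clique of \(G\) lies in exactly one, respectively at least one, of its members. Let \(k_t(G)\) be the number of \(t\)-cliques in \(G\), and let \(T_{n,t}\) be the balanced complete \(t\)-partite graph of order \(n\). Balogh, He, Krueger, Nguyen and Wigal~\cite{BHKNW} asked for the maxima of both parameters, also with general costs on the cliques.

For covers, Dau, Milenkovic, and Puleo~\cite{DMP} proved that \(T_{n,3}\) maximizes \(\CC_3\), and conjectured the same for larger \(t\). This was shown asymptotically in \cite{BHKNW}, and then exactly for large \(n\).

\begin{theorem}[Zhang~\cite{Zhang}]\label{thm:Zhang}
Let \(t\ge2\) and let \(n\) be sufficiently large. Every \(n\)-vertex graph \(G\) satisfies \(\CC_t(G)\le k_t(T_{n,t})\), and only \(T_{n,t}\) attains equality.
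\end{theorem}

The extremal results for decompositions in \cite{BHKNW,Zhang} are confined to \(t=2\). Let \(D_t(n)\) be the maximum of \(\CD_t(G)\) over all graphs of order \(n\). Theorem~\ref{thm:EGP} gives \(D_2(n)=k_2(T_{n,2})\). We show that Theorem~\ref{thm:Zhang} extends to decompositions for exactly one more value of \(t\).

\begin{theorem}\label{thm:three}
For all sufficiently large \(n\), every \(n\)-vertex graph \(G\) satisfies \(\CD_3(G)\le k_3(T_{n,3})\), and only \(T_{n,3}\) attains equality.
\end{theorem}

\begin{theorem}\label{thm:large}
For every \(t\ge4\) and all sufficiently large \(n\), we have \(D_t(n)\ge1.007\,k_t(T_{n,t})\). Moreover, if \(0<\e<1\), \(t\ge t_0(\e)\) and \(n\ge n_0(t,\e)\), then
\[
 e^{-(1+\e)\sqrt{2t\log t}}\binom nt\le D_t(n)\le e^{-(1-\e)\sqrt{2t\log t}}\binom nt.
\]
\end{theorem}

Logarithms are natural. Since \(k_t(T_{n,t})\sim t!\,t^{-t}\binom nt\), the maxima for decompositions and for covers differ by a factor \(e^{t-o(t)}\).

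We now outline the proofs. Let \(h=e(F)\), and let \(\nu_F(H)\) be the largest number of edge-disjoint copies of \(F\) in \(H\). Then
\begin{equation}\label{eq:phi}
 \phi_F(H)=e(H)-(h-1)\nu_F(H).
\end{equation}
Thus Conjecture~\ref{conj:ES} would follow if all copies of \(F=K_{r+1}^r\) could be destroyed by deleting \(r\nu_F(H)\) edges. For \(r=3\), this is a case of the generalization of Tuza's conjecture proposed by Aharoni and Zerbib~\cite{AZ}. A fractional inequality of this kind follows from an argument of Krivelevich~\cite{Krivelevich}, which Guruswami and Sandeep~\cite{GS} applied to hypergraphs. Theorem~\ref{thm:allF} is a short combination of that argument with the rounding theorem of R\"odl, Schacht, Siggers and Tokushige~\cite{RSST}.

That rounding theorem loses \(o(n^r)\), which is too much for Theorem~\ref{thm:ES}. We instead restrict the fractional packing so that it can be rounded with a small multiplicative loss. By duality, deleting at most \((h-1.1)\nu_F(H)\) edges then leaves only cliques that pass through one of \(O(\nu_F(H))\) exceptional \((r+1)\)-sets. In a random vertex subset of small linear size, an \((r+1)\)-set survives much less often than an edge. There the exceptional sets are cheap to destroy, and we can compare with the Tur\'an number.

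For \(t\)-clique decompositions, the symmetrization of \cite{BHKNW} reduces the fractional problem to finding a measure on sets with prescribed \(t\)-wise marginals. A product measure is good enough for \(t=3\). We then obtain stability as in \cite{Zhang} and finish by packing copies of \(K_4\). For large \(t\), we use a measure given by the integral of a polynomial that may change sign, and prove that the integral is positive. The matching lower bound comes from a clique joined to a small independent set.

Section~\ref{sec:frac} proves Theorem~\ref{thm:allF}. Section~\ref{sec:round} contains two rounding lemmas, and Section~\ref{sec:ES} deduces Theorem~\ref{thm:ES}. Sections~\ref{sec:stab} and~\ref{sec:exact} prove Theorem~\ref{thm:three}, and Section~\ref{sec:large} proves Theorem~\ref{thm:large}.

\section{Fractional decompositions and proof of Theorem~\ref{thm:allF}}\label{sec:frac}

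A \emph{fractional packing} gives nonnegative weights to the copies of \(F\) in \(H\), with total weight at most one through each edge. Let \(\nu_F^*(H)\) be the largest total weight of a fractional packing. By duality, it is also the least total weight of a \emph{fractional cover}, that is, a nonnegative weighting of \(E(H)\) in which each copy of \(F\) has weight at least one.

\begin{lemma}\label{lem:frac}
Let \(h=e(F)\ge2\), \(n\ge r\) and \(N=\binom nr\). Every \(n\)-vertex \(r\)-graph \(H\) satisfies
\[
 e(H)-(h-1)\nu_F^*(H)\le\max\{\ex(n,F),N/h\}.
\]
\end{lemma}

\begin{proof}
We use induction on \(e(H)\), with the dichotomy of \cite{Krivelevich}. Let \(w\) be a minimum fractional cover. If \(w_f\ge1/(h-1)\) for some edge \(f\), then \(\nu_F^*(H-f)\le\nu_F^*(H)-1/(h-1)\). Deleting \(f\) therefore does not decrease the left side, and induction applies.

Otherwise, let \(S\) be the set of edges that lie in a copy of \(F\), and let \(Z=E(H)\setminus S\). Any \(h-1\) edges have weight less than one, so \(w\) is positive on \(S\). By complementary slackness, a maximum fractional packing puts weight exactly one through every edge of \(S\). Hence \(\nu_F^*(H)=|S|/h\), and the left side equals \(|Z|+|S|/h\).

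Put \(\pi_n=\ex(n,F)/N\). A randomly placed extremal \(F\)-free \(r\)-graph contains \(\pi_n|S|\) edges of \(S\) on average. These edges together with \(Z\) contain no copy of \(F\), so \(|Z|+\pi_n|S|\le\pi_nN\). It follows that
\[
 |Z|+|S|/h\le\pi_n(N-|S|)+|S|/h\le\max\{\pi_n,1/h\}N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allF}]
For fixed \(F\), we have \(\nu_F^*(H)-\nu_F(H)=o(n^r)\) uniformly over \(n\)-vertex \(r\)-graphs \(H\) \cite{RSST}. So \eqref{eq:phi} and Lemma~\ref{lem:frac} give the upper bound. An extremal \(F\)-free \(r\)-graph needs \(\ex(n,F)\) parts, and \(K_n^r\) needs at least \(\binom nr/e(F)\) parts.
\end{proof}

\section{Rounding fractional packings and covers}\label{sec:round}

The first lemma is Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem \cite{Kahn}. We need the loss to be multiplicative, with no dependence on the number of vertices, so we include a proof. It uses a convex potential in place of the nibble.

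\begin{lemma}\label{lem:matching}
Let \(h\ge2\), \(0<\e<1/3\) and \(\delta=\e^{h+2}/h^4\). Let \(\mathcal G\) be an \(h\)-graph with edge weights \(x_E\ge0\) such that
\[
 \sum_{E\ni v}x_E\le1\quad\text{for every vertex }v,\qquad
 \sum_{E\ni u,v}x_E\le\delta\quad\text{for all }u\ne v.
\]
Then \(\mathcal G\) has a matching of size at least \((1-3\e)\sum_Ex_E\).
\end{lemma}

\begin{proof}
Discard the edges of weight zero. For a nonnegative vector \(y\) on the vertices, put \(y(E)=\sum_{v\in E}y_v\) and \(\sigma_E=\max\{0,1-y(E)\}\). Let \(\rho(z)=z+\e z^2/2\). For a subfamily \(\mathcal F\subseteq\mathcal G\), define
\[
 \Theta(\mathcal F)=\min_{y\ge0}\left(\sum_v\rho(y_v)+\sum_{E\in\mathcal F}x_E(\sigma_E/\e)^h\right).
\]
We have \(\sum_vy_v\ge\sum_Ex_E(1-\sigma_E)\), and \(1-\sigma+(\sigma/\e)^h\ge1-\e\) for \(0\le\sigma\le1\). Hence \(\Theta(\mathcal G)\ge(1-\e)\sum_Ex_E\), while \(\Theta(\varnothing)=0\).

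We claim that every nonempty \(\mathcal F\) has an edge \(K\) such that
\begin{equation}\label{eq:step}
 \Theta(\mathcal F)-\Theta(\mathcal F')\le1+2\e,\qquad
 \text{where }\mathcal F'=\{E\in\mathcal F:E\cap K=\varnothing\}.
\end{equation}
Choosing such edges repeatedly proves the lemma, since \((1-\e)/(1+2\e)\ge1-3\e\).

Let \(y\) attain \(\Theta(\mathcal F)\). For \(E\in\mathcal F\), put
\[
 u_E=x_E(\sigma_E/\e)^h,\qquad a_E=hx_E\sigma_E^{h-1}/\e^h,
\]
so that \(u_E=a_E\sigma_E/h\). Let \(z_v\) be the sum of \(a_E\) over the edges of \(\mathcal F\) at \(v\). Optimality gives \(z_v\le\rho'(y_v)\), with equality when \(y_v>0\). If \(y_v\ge1\), then \(z_v=0\), which is impossible. Thus \(y_v<1\) and \(z_v\le1+\e\) for every \(v\).

Choose \(K\in\mathcal F\) with \(\sigma_K\) maximal. If \(\sigma_K=0\), then every \(z_v\) vanishes, so \(y=0\) and \(\sigma_K=1\), a contradiction. Hence \(y(K)=1-\sigma_K\). Since \(\sum_{E\in\mathcal F\setminus\mathcal F'}a_E\le h(1+\e)\), we get
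\begin{equation}\label{eq:first}
 \sum_{v\in K}\rho(y_v)+\sum_{E\in\mathcal F\setminus\mathcal F'}u_E
 \le(1+\e)(1-\sigma_K)+(1+\e)\sigma_K=1+\e.
\end{equation}
Let \(\Delta_v\) be the sum of \(a_E\) over the edges of \(\mathcal F\setminus\mathcal F'\) at \(v\). Then \(\sum_v\Delta_v\le2h^2\). For \(v\notin K\), the condition on pairs gives \(\Delta_v\le h^2\delta/\e^h\). Therefore
\begin{equation}\label{eq:second}
 \sum_{v\notin K}\frac{\Delta_v^2}{2\e}\le\frac{h^4\delta}{\e^{h+1}}=\e.
\end{equation}

Each edge term of the objective is convex. So the objective for \(\mathcal F'\) at any point \(y+d\ge0\) is at least
\[
 \sum_{E\in\mathcal F'}u_E+\sum_v\bigl(\rho(y_v+d_v)-(z_v-\Delta_v)d_v\bigr).
\]
For \(v\in K\), we have \(z_v=\Delta_v\), and the term of \(v\) is nonnegative. For \(v\notin K\), optimality gives \((\rho'(y_v)-z_v)d_v\ge0\). The term of \(v\) is then at least
\[
 \rho(y_v)+\e d_v^2/2+\Delta_vd_v\ge\rho(y_v)-\Delta_v^2/(2\e).
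\]
Now \eqref{eq:first} and \eqref{eq:second} give \eqref{eq:step}.
\end{proof}

The second lemma rounds a fractional cover with a factor strictly smaller than \(h-1\). It uses correlated random thresholds, as in Lov\'asz's theorem on covers of partite hypergraphs (see \cite{AHK}). The thresholds come from the cyclic \(3\)-coloring in Tur\'an's construction for \(K_4^3\).

\begin{lemma}\label{lem:cover}
Let \(s>r\ge3\) and \(h=\binom sr\). Give each \(r\)-subset \(f\) of \([n]\) a weight \(w_f\ge0\). There is a family \(B\) of at most \((h-10/9)\sum_fw_f\) \(r\)-sets such that every \(s\)-set \(K\) with \(\sum_{f\subseteq K}w_f\ge1\) contains a member of \(B\).
\end{lemma}

\begin{proof}
Color the vertices independently and uniformly with \(\mathbb Z_3\). Let \(U\) be uniform in \([0,1]\) and independent of the colors. Assign a number \(\theta\) to each triple according to its multiset of colors:
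\[
\begin{array}{c|cccc}
 \text{colors}&\{i,i,i\}&\{i,i,i+1\}&\{i,i,i-1\}&\{0,1,2\}\\ \hline
 \text{probability}&1/9&1/3&1/3&2/9\\
 9\theta&U&1+6U&7-6U&7+2U
\end{array}
\]
For each fixed triple, \(\theta\) is uniform in \([0,1]\).

Consider the sum of \(9\theta\) over the four triples of a \(4\)-set. It is at most \(4\) if the set has one color, and at most \(1+3\cdot7=22\) if the color multiplicities are \((3,1)\). For multiplicities \((2,2)\), each middle type occurs twice and the sum is \(16\). For \((2,1,1)\), each middle type occurs once and the last type occurs twice, so the sum is at most \(8+18=26\).

For an \(r\)-set \(f\), let \(\theta(f)\) be the number assigned to its three smallest vertices. Let \(K\) have vertices \(v_1<\dots<v_s\). The four sets \(\{v_1,\dots,v_{r+1}\}\setminus\{v_i\}\) with \(i\le4\) receive the numbers of the four triples in \(\{v_1,\dots,v_4\}\). Hence
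\[
 \sum_{f\subseteq K}\theta(f)\le\frac{26}9+(h-4)=h-\frac{10}9=:c.
\]
Let \(B=\{f:\theta(f)\le cw_f\}\). If \(K\) contains no member of \(B\), then \(\sum_{f\subseteq K}w_f<1\). Since \(\E|B|\le c\sum_fw_f\), some outcome has the required size.
\end{proof}

\section{Proof of Theorem~\ref{thm:ES}}\label{sec:ES}

Fix \(s>r\ge3\). Write \(h=\binom sr\), \(\ex(n)=\ex(n,K_s^r)\) and \(\pi_n=\ex(n)/\binom nr\). We use only the following standard fact about these numbers.

\begin{lemma}\label{lem:density}
For all \(n,\ell\ge r\), we have \(\pi_\ell\le\pi_n+r^2/\ell\).
\end{lemma}

\begin{proof}
By averaging, \(\pi_n\) is nonincreasing \cite{KNS}, so \(\pi_n\ge\pi(K_s^r)\). Any two vertices of \(K_s^r\) lie in a common edge, so a blow-up of a \(K_s^r\)-free \(r\)-graph is \(K_s^r\)-free. Hence
\[
 \pi(K_s^r)\ge\frac{r!\ex(\ell)}{\ell^r}=\pi_\ell\prod_{i<r}\left(1-\frac i\ell\right)\ge\pi_\ell-\frac{r^2}\ell.\qedhere
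\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
Choose \(0<\e<1/6\) so that
\[
 \frac{h-10/9}{(1-\e)(1-3\e)}\le h-\frac{11}{10}.
\]
Let \(\delta=\e^{h+2}/h^4\) and \(D=2^{s+1}/(\e\delta)\). Put \(\nu=\nu_{K_s^r}(H)\).

Consider the fractional packings of \(K_s^r\) in \(H\) in which the copies through any \((r+1)\)-set have total weight at most \(\delta\). Two distinct edges span at least \(r+1\) vertices. So Lemma~\ref{lem:matching} applies to the \(h\)-graph on \(E(H)\) formed by the copies of \(K_s^r\), and each such packing has weight at most \(\nu/(1-3\e)\).

By duality, there are weights \(w_f\ge0\) on the edges and \(z_Q\ge0\) on the \((r+1)\)-sets such that
\[
 \sum_fw_f+\delta\sum_Qz_Q\le\frac\nu{1-3\e},\qquad
 \sum_{f\subseteq K}w_f+\sum_{Q\subseteq K}z_Q\ge1
\]
for every copy \(K\) of \(K_s^r\). Call \(Q\) \emph{exceptional} if \(z_Q\ge\e2^{-s}\). There are at most \(D\nu\) exceptional sets, and a copy containing none of them has \(w\)-weight at least \(1-\e\).

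Apply Lemma~\ref{lem:cover} to \(w/(1-\e)\), extended by zero to the nonedges, and delete the resulting family from \(H\). The remaining \(r\)-graph \(H'\) satisfies
\begin{equation}\label{eq:delete}
 e(H')\ge e(H)-\left(h-\frac{11}{10}\right)\nu,
\end{equation}
and every copy of \(K_s^r\) in \(H'\) contains an exceptional set.

Suppose that \(\ell=\lfloor n/(20D)\rfloor\) is at least \(s\), and let \(L\) be a uniformly random set of \(\ell\) vertices. A given \(r\)-set lies in \(L\) with probability \(p=\binom\ell r/\binom nr\). A given \((r+1)\)-set lies in \(L\) with probability \(p(\ell-r)/(n-r)\le p/(20D)\). Deleting one edge from each exceptional set that is complete in \(H'[L]\) leaves a \(K_s^r\)-free \(r\)-graph. Taking expectations gives
\[
 p\,e(H')-\frac p{20D}D\nu\le\ex(\ell)=p\,\pi_\ell\binom nr.
\]
By Lemma~\ref{lem:density} and \eqref{eq:delete},
\[
 e(H)\le\ex(n)+\left(h-\frac{21}{20}\right)\nu+C_0n^{r-1}
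\]
for some \(C_0=C_0(r,s)\). After enlarging \(C_0\), this also holds for the finitely many \(n\) with \(\ell<s\). So \eqref{eq:phi} yields
\[
 \phi_{K_s^r}(H)\le\ex(n)+C_0n^{r-1}-\frac\nu{20},
\]
which proves the first assertion.

Finally, suppose that \(\phi_{K_s^r}(H)\ge\ex(n)\). Then \(e(H)\ge\ex(n)\) and \(\nu\le20C_0n^{r-1}\). Deleting the \(h\nu\) edges of a maximum packing makes \(H\) free of \(K_s^r\). Thus \(C=20hC_0\) works.
\end{proof}

\section{Stability for \texorpdfstring{\(3\)}{3}-clique decompositions}\label{sec:stab}

We now turn to graphs. Let \(\CD_t^*(G)\) be the least total weight of a nonnegative weighting of the cliques of \(G\) in which the cliques containing each \(t\)-clique have total weight exactly one. For fixed \(t\), Theorem 1.10 of \cite{BHKNW} gives
\begin{equation}\label{eq:gap}
 \CD_t(G)\le\CD_t^*(G)+o(n^t)
\end{equation}
uniformly over graphs of order \(n\).

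Let \(x_1\ge\dots\ge x_q>0\) have sum one, and write \(x^I=\prod_{i\in I}x_i\). Define
\[
 V_t(x)=\min\left\{\sum_{I\subseteq[q]}\mu(I):\mu\ge0,\ \sum_{I\supseteq T}\mu(I)=x^T\text{ for all }T\in\binom{[q]}t\right\}.
\]
If \(G\) is complete multipartite with part sizes \(x_1n,\dots,x_qn\), then \(\CD_t^*(G)=n^tV_t(x)\) \cite[Lemma 3.1]{BHKNW}. Here \(n^t\mu(I)\) is the total weight of the cliques meeting exactly the parts in \(I\).

The next lemma is the random symmetrization of \cite{Zhang}, applied to decompositions.

\begin{lemma}\label{lem:sym}
For every graph \(G\), there is a random complete multipartite graph \(\mathbf G\) on \(V(G)\) such that \(\CD_t^*(G)\le\E\,\CD_t^*(\mathbf G)\) and \(k_j(G)=\E\,k_j(\mathbf G)\) for every \(j\).
\end{lemma}

\begin{proof}
Group the vertices into classes with equal neighborhoods. Suppose that there are no edges between two classes \(A\) and \(B\). Let \(G_A\) be obtained by giving all of \(A\cup B\) the neighborhood of \(A\), and define \(G_B\) symmetrically. With \(\alpha=|A|/(|A|+|B|)\), the proof of \cite[Lemma 2.1]{BHKNW} establishes
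\[
 \CD_t^*(G)\le\alpha\,\CD_t^*(G_A)+(1-\alpha)\CD_t^*(G_B).
\]
A clique meets \(A\cup B\) at most once, so \(k_j\) satisfies the same relation with equality. Pass to \(G_A\) with probability \(\alpha\) and to \(G_B\) otherwise, and repeat. The number of classes drops at each step, and the process stops at a complete multipartite graph.
\end{proof}

To bound \(V_3\), we need an estimate for a sum \(Y\) of independent Bernoulli variables. We use two results of Hoeffding~\cite{Hoeffding}. First, when the number of summands and \(\E Y\) are fixed, \(\Pr(Y\ge2)\) has a maximizer in which all parameters outside \(\{0,1\}\) are equal. Second, if \(\E Y\le1\), then \(\Pr(Y\ge2)\) is maximized when all parameters are equal.

\begin{lemma}\label{lem:tail}
If \(\lambda=\E Y\le2\), then
\[
 \Pr(Y\ge2)\le\max\left\{\frac{\lambda^2}4,\ \frac{(1+\lambda)^3}{27}-\frac1{1000}\right\}.
\]
\end{lemma}

\begin{proof}
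Suppose first that \(\lambda\le1\). Add summands with parameter zero, apply the second result, and pass to the Poisson limit. This gives
\begin{equation}\label{eq:poisson}
 \Pr(Y\ge2)\le\int_0^\lambda ze^{-z}\,dz\le\frac{\lambda^2}2-\frac{\lambda^3}3+\frac{\lambda^4}8.
\end{equation}
Subtracting the right side from \((1+\lambda)^3/27\) leaves
\[
 \frac{1+(1-\lambda)\bigl(7+\lambda(31-53\lambda+27\lambda^2)\bigr)}{216}\ge\frac1{216},
\]
because the inner quadratic has no real root.

Now let \(1<\lambda\le2\), and apply the first result. If some parameter equals one, then \(\Pr(Y\ge2)\le\lambda-1\le\lambda^2/4\). Otherwise \(Y\) has distribution \(\mathrm{Bin}(j,\lambda/j)\) for some \(j\ge2\). For \(j=2\), the probability is \(\lambda^2/4\). For \(j\ge3\), its derivative in \(\lambda\) is
\[
 \Pr\bigl(\mathrm{Bin}(j-1,\lambda/j)=1\bigr)\le\left(1-\frac1{j-1}\right)^{j-2}\le\frac12.
\]
Together with \eqref{eq:poisson} at \(\lambda=1\), this gives \(\Pr(Y\ge2)\le7/24+(\lambda-1)/2\). The minimum of \((1+\lambda)^3/27-(\lambda-1)/2\) over \(\lambda\ge0\) is \(1-1/\sqrt2\), which exceeds \(7/24+1/1000\).
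\end{proof}

\begin{lemma}\label{lem:V3}
We have \(V_3(x)\le1/27\) for every \(x\). If \(V_3(x)\to1/27\) along a sequence, then \(\sum_{i\ge4}x_i\to0\).
\end{lemma}

\begin{proof}
Let \(\mathbf I\) contain each index \(i\) independently with probability \(p_i=x_i/x_1\). Put \(\mu(I)=x_1^3\Pr(\mathbf I=I)\) for \(|I|\ge3\), and \(\mu(I)=0\) otherwise. This is feasible. The variable \(Y=|\mathbf I|-1\) has mean \(\lambda=1/x_1-1\), so
\[
 V_3(x)\le\frac{\Pr(Y\ge2)}{(1+\lambda)^3}.
\]
This is at most \(1/27\) when \(\lambda\ge2\). For \(\lambda<2\), use Lemma~\ref{lem:tail} and the inequality \(\lambda^2/4<(1+\lambda)^3/27\), which is the arithmetic--geometric mean inequality for \(1,\lambda/2,\lambda/2\).

The same estimates show that \(V_3(x)\to1/27\) forces \(\lambda\to2\) and \(\Pr(Y\ge2)\to1\). Then \(\E|Y-2|\to0\). The third moment of \(Y\) is bounded in terms of \(\lambda\), so the Cauchy--Schwarz inequality gives \(\sum_ip_i(1-p_i)=\operatorname{Var}Y\to0\). Hence \(p_2,p_3\to1\) and \(\sum_{i\ge4}p_i\to0\).
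\end{proof}

\begin{theorem}\label{thm:stab}
Suppose that \(\CD_3(G)\ge(1/27-o(1))n^3\) along a sequence of graphs of order \(n\to\infty\). Then \(G\) differs from a copy of \(T_{n,3}\) in \(o(n^2)\) pairs.
\end{theorem}

\begin{proof}
By \eqref{eq:gap} and Lemmas~\ref{lem:sym} and~\ref{lem:V3}, the ratio \(\CD_3^*(\mathbf G)/n^3\) tends to \(1/27\) in probability. So, with probability \(1-o(1)\), all but \(o(n)\) vertices of \(\mathbf G\) lie in three parts. It follows that \(k_4(G)=\E\,k_4(\mathbf G)=o(n^4)\).

By the graph removal lemma \cite{EFR}, deleting \(o(n^2)\) edges makes \(G\) free of \(K_4\). Since \(k_3(G)\ge\CD_3(G)\), the resulting graph has at least \((1/27-o(1))n^3\) triangles. Ma and Qiu~\cite{MaQiu} proved that any \(K_4\)-free graph with this many triangles differs from \(T_{n,3}\) in \(o(n^2)\) pairs.
\end{proof}

\section{Exact decomposition near \texorpdfstring{\(T_{n,3}\)}{T(n,3)} and proof of Theorem~\ref{thm:three}}\label{sec:exact}

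Call a family of copies of \(K_4\) \emph{compatible} if no two of them share a triangle. Such a family of size \(p\), together with the uncovered triangles, is a decomposition of size \(k_3(G)-3p\). We build one in two stages. Vertices of large internal degree are treated with Latin squares, and the rest of the graph is treated greedily.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Clearly \(\CD_3(T_{n,3})=k_3(T_{n,3})\). Consider a sequence of graphs of order \(n\to\infty\) with \(\CD_3(G)\ge k_3(T_{n,3})\). It suffices to show that eventually \(G\cong T_{n,3}\).

Choose a partition \(V_1,V_2,V_3\) with the fewest internal edges. By Theorem~\ref{thm:stab}, there are \(o(n^2)\) internal edges, and \(e(G)=(1/3+o(1))n^2\). Hence \(|V_i|=(1/3+o(1))n\), and only \(o(n^2)\) crossing pairs are nonedges.

Put \(\gamma=10^{-5}\), and let \(X\) be the set of vertices with more than \(\gamma n\) neighbors in their own part. Then \(|X|=o(n)\). By the choice of the partition, each vertex of \(X\) has more than \(\gamma n\) neighbors in every part. Put
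\[
 U_i=V_i\setminus X,\qquad m=\max_i|V_i|,\qquad m'=\min_i|U_i|.
\]
A \emph{transversal} is a triple with one vertex in each \(U_i\). Let \(M\) be the set of transversals that are not triangles. Then \(|M|=o(n^3)\).

\medskip\noindent\textbf{Stage 1: the vertices of \(X\).}
Process the vertices \(x\in X\) in turn. Let \(A_1,A_2,A_3\) be the three sets \(N(x)\cap U_i\), ordered so that their sizes satisfy \(a_1\le a_2\le a_3\). Then \(a_1\ge\gamma n/2\). Label each \(A_i\) injectively by elements of \(\mathbb Z_{a_3}\), and group the triples of \(A_1\times A_2\times A_3\) by the sum of their labels. This gives \(a_3\) classes of \(a_1a_2\) triples. Two triples in one class share at most one vertex.

At most \(|M|+|X|n^2=o(n^3)\) transversals lie in \(M\) or were used for an earlier vertex of \(X\). Some class therefore contains only \(o(n^2)\) of them. Adjoin \(x\) to each of the other triples in this class. We obtain \(p_x=a_1a_2-o(n^2)\) copies of \(K_4\), and all copies chosen so far are compatible.

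Let \(t_x\) be the number of triangles at \(x\). Only \(o(n^2)\) edges are internal or meet \(X\), so \(t_x\le a_1a_2+m(a_1+a_2)+o(n^2)\). Uniformly in \(x\), we get
\[
 t_x-3p_x\le m^2-a_1a_2-(m-a_1)(m-a_2)+o(n^2)\le(m')^2-\frac{p_x}2.
\]
With \(p_X=\sum_{x\in X}p_x\), it follows that
\begin{equation}\label{eq:stage1}
 \prod_i|U_i|+\sum_{x\in X}(t_x-3p_x)\le\prod_i|V_i|-\frac{p_X}2.
\end{equation}

\medskip\noindent\textbf{Stage 2: the graph \(G-X\).}
Add copies of \(K_4\) in \(G-X\) that meet all three parts, for as long as the family stays compatible. Suppose that \(p\) copies are added. Each contains one internal edge, two transversals and two other triangles. Call a transversal \emph{blocked} if it lies in \(M\) or in a chosen \(K_4\). The number of blocked transversals is
\[
 b=|M|+p_X+2p.
\]

For an internal edge \(f=uv\) of \(G-X\), let \(p_f\) count the chosen copies containing it. If \(p_f\ge0.9m\), then the number of uncovered triangles of \(G-X\) through \(f\) is at most
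\[
 2(m-p_f)+\gamma n\le p_f/4.
\]

Suppose instead that \(p_f<0.9m\). Each of the other two parts has at least \(0.09m\) vertices that lie in no chosen copy through \(f\). Take one such vertex \(y\) and one such vertex \(z\) from these two parts. One of \(uyz\) and \(vyz\) is blocked, since otherwise \(uvyz\) could be added. So \(u\) or \(v\) lies in at least \(0.004m^2\) blocked transversals. At most \(750b/m^2\le6750b/n^2\) vertices have this property. Each is incident with at most \(\gamma n\) internal edges, and each edge lies in at most \(n\) triangles. The edges with \(p_f<0.9m\) therefore lie in at most \(6750\gamma b\le b/10\) triangles altogether.

Every triangle of \(G-X\) is a transversal or contains an internal edge. Hence
\[
 k_3(G-X)\le\prod_i|U_i|-|M|+2p+\frac p4+\frac b{10}.
\]
Combining this with \eqref{eq:stage1} gives
\[
 \CD_3(G)\le k_3(G)-3p_X-3p
 \le\prod_i|V_i|-\frac{p_X}2-|M|-\frac{3p}4+\frac b{10}
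 \le\prod_i|V_i|-\frac b4.
\]
Since \(\CD_3(G)\ge k_3(T_{n,3})\), the partition is balanced and \(b=0\). As \(p_x>0\) for each \(x\in X\), we have \(X=\varnothing\). Since \(M=\varnothing\), all crossing pairs are edges. Since \(p=0\), there is no internal edge. Thus \(G\cong T_{n,3}\).
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

We begin with two constructions.

\begin{lemma}\label{lem:example}
If \(t\ge4\) and \(n=19tk\), then \(D_t(n)\ge\frac{131328}{130321}k_t(T_{n,t})\).
\end{lemma}

\begin{proof}
Let \(G\) be complete \((t+1)\)-partite, with one part of size \(28k\), four parts of size \(12k\), and \(t-4\) parts of size \(19k\). Let \(P\) be the product of the part sizes. Every \(K_{t+1}\) contains one of the \(P/(28k)\) copies of \(K_t\) that avoid the largest part. So a decomposition uses at most \(P/(28k)\) copies of \(K_{t+1}\), and each of them reduces the number of parts by \(t\). Hence
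\[
 \CD_t(G)\ge\frac Pk\left(\frac1{28}+\frac4{12}+\frac{t-4}{19}-\frac t{28}\right)
 \ge\frac Pk\left(\frac4{12}-\frac3{28}\right)=131328k^4(19k)^{t-4}.
\]
On the other hand, \(k_t(T_{n,t})=(19k)^t\) and \(19^4=130321\).
\end{proof}

\begin{lemma}\label{lem:split}
Fix \(t\ge2\) and \(m\ge1\). As \(n\to\infty\),
\[
 D_t(n)\ge(1-o(1))\,t\binom{t-1+m}m^{-1}\left(1+\frac1{t-1}+\frac1m\right)^{-(t-1)}\binom nt.
\]
\end{lemma}

\begin{proof}
Put \(A_j=\binom{t-1+j}j\), \(\alpha=t/A_m\) and \(\beta=(t-1)/(mA_m)\). The ratio \(A_j/A_{j+1}=(j+1)/(t+j)\) increases with \(j\), so the sequence \(1/A_j\) is log-convex and hence convex. It agrees with \(\alpha-\beta j\) at \(j=m-1\) and \(j=m\). Therefore \(A_j(\alpha-\beta j)\le1\) for all \(j\ge0\).

Let \(G\) be the join of a clique on \(\lfloor yn\rfloor\) vertices and an independent set \(S\) on the remaining vertices, where
\[
 y=\frac{(t-1)\alpha}{t(\alpha+\beta)}=\left(1+\frac1{t-1}+\frac1m\right)^{-1}.
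\]
Give weight \(\alpha\) to each \(t\)-clique that meets \(S\), and weight \(-\beta t\) to every other \(t\)-clique. In a clique with one vertex of \(S\) and \(t-1+j\) other vertices, these weights sum to \(A_j(\alpha-\beta j)\le1\). In a clique avoiding \(S\), their sum is nonpositive. So \(\CD_t(G)\) is at least the total weight, which is
\[
 \frac{y^{t-1}\bigl(\alpha(1-y)-\beta y\bigr)}{(t-1)!}n^t+o(n^t)=\frac{\alpha y^{t-1}}{t!}n^t+o(n^t).\qedhere
\]
\end{proof}

For the upper bound, put \(\Lambda=\sqrt{2t\log t}\). Two effects compete. A part of relative size \(x_1\) reduces the number of \(t\)-cliques by a factor of about \(e^{-tx_1}\). When \(x_1\) is small, we can instead decompose into cliques with nearly \(t+1/x_1\) vertices.

\begin{lemma}\label{lem:upper}
Let \(0<\e<1\) and \(t\ge t_0(\e)\). Then \(t!\,V_t(x)\le\frac12e^{-(1-\e)\Lambda}\) for every \(x\).
\end{lemma}

\begin{proof}
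All asymptotic notation in this proof refers to \(t\to\infty\) and is uniform in \(x\). Put \(W=\sum_{|T|=t}x^T\), so that \(V_t(x)\le W\). Let \(\psi(z)=z-\log(1+z)\). From \(t^tW\le\prod_i(1+tx_i)\) and Stirling's formula,
\begin{equation}\label{eq:W}
 t!\,W\le3\sqrt t\exp\left(-\sum_i\psi(tx_i)\right).
\end{equation}
Call \(i\) \emph{heavy} if \(x_i>t^{-1.1}\), and \emph{light} otherwise. The function \(\psi(z)/z\) is increasing, and \(\psi(z)\ge z^2/4\) on \([0,1]\). So \(\psi(tx_i)\ge t^{0.9}x_i/4\) for heavy \(i\). If the heavy coordinates sum to at least \(t^{-0.3}\), then \eqref{eq:W} proves the lemma. Assume that their sum is smaller. In particular, \(x_1<t^{-0.3}\). Set
\[
 a=\min\{1/x_1,\sqrt t\},\qquad m=\lfloor(1-\e)a\rfloor,\qquad L=t^{0.6},\qquad\gamma=4t^{-0.1}.
\]
Then \(a\ge t^{0.3}\).

For an index set \(I\) with \(|I|\le t+m\), put \(P_I(z)=\prod_{j\notin I}(1-x_jz)\). The light coordinates outside \(I\) sum to at least \(1-t^{-0.3}-2t^{-0.1}\). Use \(0\le1-w\le e^{-w}\) for the light factors and \(|1-w|\le e^w\) for the heavy ones. This gives
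\begin{equation}\label{eq:Pupper}
 |P_I(z)|\le e^{-(1-\gamma)z}\qquad(0\le z\le L).
\end{equation}
All factors are nonnegative on \([0,a]\). On \([0,m]\), we have \(x_jz\le1-\e\) for every \(j\), and \(x_jz\le t^{-0.6}\) for light \(j\). The inequality \(1-w\ge e^{-w/(1-w)}\) then gives
\begin{equation}\label{eq:Plower}
 P_I(z)\ge e^{-(1+\gamma)z}\qquad(0\le z\le m).
\end{equation}

For \(|I|=t+m\), define
\[
 \mu_0(I)=m\,x^I\int_0^Lz^{m-1}P_I(z)\,dz.
\]
We first check that \(\mu_0(I)>0\). The integrand is nonnegative on \([0,a]\), and by \eqref{eq:Plower} the interval \([m-1,m]\) contributes at least \((m-1)^{m-1}e^{-(1+\gamma)m}\). The function \(z^{m-1}e^{-(1-\gamma)z}\) decreases for \(z\ge a\). So, by \eqref{eq:Pupper}, the interval \([a,L]\) contributes at most \(La^{m-1}e^{-(1-\gamma)a}\) in absolute value. The logarithm of the ratio of the second bound to the first is
\[
 a\left((1-\e)\log\frac1{1-\e}-\e+o(1)\right),
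\]
which is negative.

Next we compute the weight received by a \(t\)-set \(T\). Put
\[
 R_T(z)=\sum_{\substack{J\cap T=\varnothing\\|J|<m}}x^Jz^{|J|}P_{T\cup J}(z).
\]
Since \(P_I'=-\sum_{j\notin I}x_jP_{I\cup\{j\}}\), the derivative telescopes to
\[
 R_T'(z)=-m\sum_{\substack{J\cap T=\varnothing\\|J|=m}}x^Jz^{m-1}P_{T\cup J}(z).
\]
As \(R_T(0)=1\), we obtain
\[
 \sum_{I\supseteq T}\mu_0(I)=x^T\bigl(1-R_T(L)\bigr).
\]
We have \(\sum_{|J|=i}x^J\le1\) for each \(i\), and \(m\log L=o(L)\). So \eqref{eq:Pupper} gives
\[
 |R_T(L)|\le L^me^{-(1-\gamma)L}\le e^{-L/2}=:\rho.
\]

Thus \(\mu_0/(1+\rho)\) gives each \(T\) a total weight between \((1-2\rho)x^T\) and \(x^T\). Assign the missing weight to \(T\) itself. The result is feasible, and each \((t+m)\)-set contains \(\binom{t+m}m\ge(t/m)^m\ge t^{m/2}\) sets \(T\). Hence
\[
 V_t(x)\le\bigl(t^{-m/2}+2\rho\bigr)W\le2t^{-m/2}W.
\]
Keeping only the term \(i=1\) in \eqref{eq:W}, we get
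\[
 t!\,V_t(x)\le6\sqrt t\,(1+t)\exp\left(-tx_1-\frac m2\log t\right).
\]
If \(a=\sqrt t\), then \(m\log t/\Lambda\to\infty\). Otherwise \(x_1=1/a\), and
\[
 tx_1+\frac m2\log t\ge\frac ta+\frac{(1-\e)a}2\log t-\log t\ge\sqrt{1-\e}\,\Lambda-\log t.
\]
In both cases the lemma follows for large \(t\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The first assertion follows from Lemma~\ref{lem:example} after adding fewer than \(19t\) isolated vertices.

For the lower bound in the second assertion, apply Lemma~\ref{lem:split} with \(m=\lceil\sqrt{2t/\log t}\,\rceil\). As \(t\to\infty\),
\[
 \log\binom{t-1+m}m\le m\log\frac{e(t+m)}m=(1+o(1))\frac\Lambda2
\]
and
\[
 (t-1)\log\left(1+\frac1{t-1}+\frac1m\right)\le1+\frac tm\le1+\frac\Lambda2.
\]
These estimates give \(D_t(n)\ge e^{-(1+\e)\Lambda}\binom nt\) for large \(t\) and \(n\).

For the upper bound, Lemmas~\ref{lem:sym} and~\ref{lem:upper} give \(\CD_t^*(G)\le\frac12e^{-(1-\e)\Lambda}n^t/t!\) for every graph \(G\) of order \(n\). Now apply \eqref{eq:gap}.
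\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHK} R. Aharoni, R. Holzman and M. Krivelevich, On a theorem of Lov\'asz on covers in \(r\)-partite hypergraphs, \emph{Combinatorica} 16 (1996), 149--174.

\bibitem{AZ} R. Aharoni and S. Zerbib, A generalization of Tuza's conjecture, \emph{J. Graph Theory} 94 (2020), 445--462.

\bibitem{BHKNW} J. Balogh, J. He, R. A. Krueger, T. Nguyen and M. C. Wigal, Clique covers and decompositions of cliques of graphs, \emph{Adv. Comb.} (2026), Paper No. 9.

\bibitem{Bloom} T. F. Bloom, \emph{Erd\H{o}s Problems}, \texttt{www.erdosproblems.com}.

\bibitem{Bollobas} B. Bollob\'as, On complete subgraphs of different orders, \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 19--24.

\bibitem{DMP} H. Dau, O. Milenkovic and G. J. Puleo, On the triangle clique cover and \(K_t\) clique cover problems, \emph{Discrete Math.} 343 (2020), 111627.

\bibitem{Erdos} P. Erd\H{o}s, On the combinatorial problems which I would most like to see solved, \emph{Combinatorica} 1 (1981), 25--42.

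\bibitem{EFR} P. Erd\H{o}s, P. Frankl and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986), 113--121.

\bibitem{EGP} P. Erd\H{o}s, A. W. Goodman and L. P\'osa, The representation of a graph by set intersections, \emph{Canad. J. Math.} 18 (1966), 106--112.

\bibitem{GS} V. Guruswami and S. Sandeep, Approximate hypergraph vertex cover and generalized Tuza's conjecture, \emph{SIAM J. Discrete Math.} 39 (2025), 1312--1334.

\bibitem{Hoeffding} W. Hoeffding, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 27 (1956), 713--721.

\bibitem{HLL} X. Hou, B. Liu and H. Lu, \(H\)-decomposition of \(r\)-graphs when \(H\) is an \(r\)-graph with exactly \(k\) independent edges, arXiv:1710.05347.

\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996), 149--157.

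\bibitem{KNS} G. Katona, T. Nemetz and M. Simonovits, On a problem of Tur\'an in the theory of graphs, \emph{Mat. Lapok} 15 (1964), 228--238.

\bibitem{Krivelevich} M. Krivelevich, On a conjecture of Tuza about packing and covering of triangles, \emph{Discrete Math.} 142 (1995), 281--286.

\bibitem{Lehel} J. Lehel, Covers in hypergraphs, \emph{Combinatorica} 2 (1982), 305--309.

\bibitem{MaQiu} J. Ma and Y. Qiu, Some sharp results on the generalized Tur\'an numbers, \emph{European J. Combin.} 84 (2020), 103026.

\bibitem{PS} O. Pikhurko and T. Sousa, Minimum \(H\)-decompositions of graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 1041--1055.

\bibitem{RSST} V. R\"odl, M. Schacht, M. H. Siggers and N. Tokushige, Integer and fractional packings of hypergraphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 245--268.

\bibitem{Sousa} T. Sousa, \(H\)-decompositions of \(r\)-graphs when \(H\) is an \(r\)-graph with exactly 2 edges, \emph{Electron. J. Combin.} 17 (2010), R40.

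\bibitem{Zhang} W. Zhang, Clique decompositions and covers for large graphs, arXiv:2608.25233.

\end{thebibliography}
\end{document}
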